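# Five forests: a short proof that signed subcubic graphs have balanced (5,3)-colourings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Kuffner, Li, Naserasr, Wang, Wang and Yu proved that every connected signed subcubic graph not switching equivalent to $(K_4,-)$ has a balanced $(5,3)$-colouring. We give a self-contained proof, about a page long, consisting of two greedy passes. It shows more: every connected subcubic graph other than $K_4$ has five induced forests that cover each vertex exactly three times. Thus one colouring works for all signatures at once.

## 1. Introduction

Graphs are finite and simple, and *subcubic* means of maximum degree at most 3. A *signed graph* $(G,\sigma)$ has a sign $\sigma(e)\in\{+,-\}$ on each edge. The sign of a cycle is the product of the signs of its edges. *Switching* at a vertex reverses the signs of the incident edges, which preserves the sign of every cycle.

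A vertex set is *balanced* if the subgraph it induces has no negative cycle, and *acyclic* if that subgraph has no cycle at all. A *balanced $(p,q)$-colouring* is a list of $p$ balanced sets, repetitions allowed, such that every vertex lies in exactly $q$ of them. We write $(K_4,-)$ for $K_4$ with all edges negative, and $K_4^\bullet$ for $K_4$ with one edge subdivided once.

**Theorem 1** (Hu et al. [6, Theorem 7]). *Every signed subcubic graph with no component switching equivalent to $(K_4,-)$ has a balanced $(5,3)$-colouring.*

The exception is necessary, because balanced sets of $(K_4,-)$ have at most two vertices. The ratio $5/3$ is best possible [6]. Indeed, replace one edge of $(K_4,-)$ by a path with one positive and one negative edge. The result has five vertices and no balanced set of size four.

### Previous results

The proof in [6] takes a minimal counterexample to an auxiliary statement in which a vertex of degree $d$ receives $6-d$ colours. It then excludes configurations in eight claims, using more than twenty explicit extensions of partial colourings.

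Naserasr and Zhou [9] later proved that the signed graphs in Theorem 1 have circular chromatic number at most $10/3$. This means that the vertices can be mapped to $\mathbb Z_{10}$ so that the ends of positive edges are at circular distance at most 2, and the ends of negative edges at distance at least 3. This stronger theorem also implies Theorem 1: take the five sets of vertices whose image is $i$, $i+1$ or $i+2$ modulo 5. We neither use nor reprove the circular bound.

### What is new

We show that, apart from $K_4$, the signs play no role in Theorem 1.

**Theorem 2.** *Let $G$ be a subcubic graph with no component isomorphic to $K_4$. Then $V(G)$ has a partition into possibly empty sets $I,A_1,A_2,A_3$ such that*
$$F:=A_1\cup A_2\cup A_3,\qquad I\cup A_1,\qquad I\cup A_2,\qquad I\cup A_3$$
*are all acyclic. Consequently, every vertex lies in exactly three of the five acyclic sets*
$$F,\quad F,\quad I\cup A_1,\quad I\cup A_2,\quad I\cup A_3. \tag{1}$$

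In the language of [1, 8], these graphs have fractional vertex-arboricity at most $5/3$, with equality for $K_4^\bullet$. To our knowledge, Theorem 2 is new.

The proof uses no minimal counterexample and no reducible configurations. A first greedy pass finds an independent set $I$ with acyclic complement $F$. The existence of such a set is known (Catlin and Lai [4]; see also [2, 10]), and we include a short proof. The new step is a second greedy pass, which splits $F$ into $A_1,A_2,A_3$. It rests on the fact that among five objects, one of three colours occurs at most once.

Section 2 contains the entire proof of Theorems 1 and 2. Section 3, which is not needed for them, shows that the auxiliary statement of [6] follows as well, again without signs.

## 2. The proof

The proof of the first lemma uses the vertex ordering from Lovász's proof of Brooks' theorem [7]. We find the ordering by depth-first search, as in Bondy [3], starting along an induced path, as in Zając [11].

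**Lemma 3.** *Every 2-connected subcubic graph $G\ne K_4$ has an independent set $I$ whose complement is acyclic.*

*Proof.* We first find a vertex $z$ and a set $S$ such that $G-S$ is connected and

* either $z$ has degree 2 and $S=\emptyset$,
* or $S$ consists of two nonadjacent neighbours of $z$.

This is immediate unless $G$ is cubic. In that case $G$ is not complete, so it has an induced path $v_1v_2v_3$. Let $T$ be the tree of a depth-first search that starts along this path. Recall that every edge of $G$ joins a vertex to one of its ancestors in $T$.

If no vertex has two children, then $T$ is a Hamilton path $v_1v_2\dots v_n$. The third neighbour of $v_2$ lies on $v_4\dots v_n$, so we can take $z=v_2$ and $S=\{v_1,v_3\}$.

Otherwise, let $z$ have two children $a,b$. They are nonadjacent, and we take $S=\{a,b\}$. One component of $T-S$ contains $z$ and all its ancestors. Every other component is a subtree hanging from $a$ or $b$. Since neither $a$ nor $b$ is a cut vertex, each such subtree is joined by an edge of $G$ to $z$ or to an ancestor of $z$. So $G-S$ is connected.

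Now list the vertices of $S$ first, and then the others by nonincreasing distance from $z$ in $G-S$. Go through the list, putting a vertex into $I$ exactly when it has no earlier neighbour in $I$. Then $I$ is independent and contains $S$.

Let $v\notin I$, so that $v$ has an earlier neighbour in $I$. If $v\ne z$, then $v$ also has a later neighbour. If $v=z$, then $v$ has degree 2 or has two neighbours in $I$. Either way, $v$ has at most one earlier neighbour outside $I$. Hence $G-I$ has no cycle, since the last vertex of a cycle would have two. ∎

The second lemma is the key step. It applies the usual greedy rule for vertex-arboricity [5], with paths through $I$ treated as extra edges.

**Lemma 4.** *Let $G$ be a connected subcubic graph, and let $I$ be an independent set whose complement $F$ is not independent. Then $F$ has a partition $A_1,A_2,A_3$ such that each $I\cup A_i$ is acyclic.*

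*Proof.* A *link* from $v\in F$ is a path $vw$ or $vxw$ with $w\in F$ and $x\in I$. We call $w$ its *end*. Each edge at $v$ starts at most two links, and an edge from $v$ into $F$ starts only one. So there are at most six links from $v$, and at most five if $v$ has a neighbour in $F$.

Fix $r\in F$ with a neighbour in $F$. We colour the vertices of $F$ with $1,2,3$, in order of nonincreasing distance from $r$ in $G$.

When we reach $v$, *at most five links from $v$ have a coloured end.* This is clear if $v$ has a neighbour in $F$. Otherwise $v\neq r$, and since $I$ is independent, a shortest path from $v$ to $r$ begins with a link $vxw$. Its end $w$ is closer to $r$ than $v$ is, so $w$ is still uncoloured.

Hence there is a colour $i$ such that at most one link from $v$ ends at a vertex of colour $i$. Give $v$ this colour.

Let $A_i$ be the final set of vertices of colour $i$, and suppose that $G[I\cup A_i]$ contains a cycle. As $I$ is independent, the cycle has at least two vertices in $A_i$. Let $v$ be the one coloured last. Follow the cycle from $v$ in each direction up to the next vertex of $A_i$. This gives two different links from $v$ whose ends, possibly equal, received colour $i$ before $v$. That contradicts the choice of colour for $v$. ∎

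**Proof of Theorem 2.** Deleting all bridges does not change which sets are acyclic. It creates no $K_4$ component, since a $K_4$ in a subcubic graph is already a component. Components can be treated separately, and isolated vertices can be put into $I$. In a subcubic graph every cut vertex is incident with a bridge, so we may assume that $G$ is 2-connected.

Take $I$ from Lemma 3 and let $F=V(G)\setminus I$. If $F$ is independent, move one vertex from $I$ to $F$; then $F$ induces a nontrivial star and possibly some isolated vertices. In either case $F$ is now acyclic and not independent, and Lemma 4 supplies $A_1,A_2,A_3$. ∎

**Proof of Theorem 1.** We may assume that $G$ is connected. If $G\ne K_4$, the five sets in (1) are acyclic, and hence balanced.

Let $G=K_4$. Each edge lies in two of the four triangles, so the product of their signs is positive. Thus the number of positive triangles is even. If there are none, switch so that the three edges at one vertex are negative. Then all edges are negative, which is the excluded case. So there are two positive triangles $abc$ and $abd$, and we take
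$$\{c,d\},\quad\{c,d\},\quad\{a,b,c\},\quad\{a,b,d\},\quad\{a,b\}.\qquad ∎$$

## 3. The degree-dependent version

For completeness we also recover the auxiliary result [6, Theorem 8], with acyclic sets in place of balanced sets.

**Corollary 5.** *Let $G$ be a subcubic graph without isolated vertices. Suppose that no block of $G$ is $K_4$, $K_4^\bullet$, or a cycle of length 3 or 4 containing at most one vertex of degree 3 in $G$. Then there are five acyclic sets such that each vertex $v$ lies in exactly $6-d_G(v)$ of them.*

*Proof.* A *marking* of a graph gives each vertex $v$ at most $d(v)-1$ marks from $\{1,\dots,5\}$, so that every cycle carries all five marks. It suffices to find a marking of $G$. For each $i$, the vertices without mark $i$ then form an acyclic set. Each $v$ lies in at least $6-d_G(v)$ of these sets, and we remove it from any surplus ones.

The 2-connected blocks of a subcubic graph are vertex-disjoint, so we can mark them separately. By hypothesis, a block that is a cycle has room for five marks. It remains to prove the following, by induction on the number of vertices.

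*Every 2-connected subcubic graph $H$ other than a cycle, $K_4$ or $K_4^\bullet$ has a marking.*

If $H$ is cubic, give mark $i$ to the vertices outside the $i$th set in (1). Otherwise, let $w$ be a vertex of degree 2, with neighbours $u,v$. Obtain $H'$ from $H-w$ by adding the edge $uv$ if it is absent. Then $H'$ is subcubic. It is also 2-connected, since it has at least three vertices and any path through $w$ can be shortened using $uv$.

**Case 1: $uv\notin E(H)$.** Here $H$ is obtained from $H'$ by subdividing one edge, so $H'$ is neither a cycle nor $K_4$. A marking of $H'$ is also a marking of $H$, so we are done by induction unless $H'=K_4^\bullet$.

In that case $H$ is $K_4$ with two subdividing vertices $s,t$, possibly on the same edge. Name the vertices of the $K_4$ as $a,b,c,d$ so that the edge containing $s$ avoids $a$ and the edge containing $t$ avoids $b$. Each of the pairs
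$$\{s,a\},\quad\{a,c\},\quad\{c,d\},\quad\{d,b\},\quad\{b,t\}$$
meets every cycle of $H$. Give mark $i$ to both vertices of the $i$th pair.

**Case 2: $uv\in E(H)$.** Here $u$ and $v$ have degree 2 in $H'$ and degree 3 in $H$. In particular, $H'$ is neither $K_4$ nor $K_4^\bullet$.

If $H'$ is a cycle, then every cycle of $H$ contains $u$, $v$ and a third vertex. Give marks $1,2$ to $u$, marks $3,4$ to $v$, and mark 5 to all other vertices.

Otherwise, take a marking of $H'$, in which $u$ and $v$ have at most one mark each. Give them instead two disjoint pairs of marks whose union contains their old marks, and give $w$ the fifth mark. The triangle $uvw$ carries all five marks. Any other cycle of $H$ becomes a cycle of $H'$ when the path $uwv$, if present, is replaced by $uv$. A cycle of $H'$ contains both of $u,v$ or neither, so it loses no mark. ∎
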